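\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\DeclareMathOperator{\Link}{Link}
\DeclareMathOperator{\Inc}{Inc}

\begin{document}

\title{Partial double trees:\\ coordinatization level by level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bandelt, Chepoi, and Eppstein characterized the isometric subgraphs of products of two trees by bipartite links and by forbidden isometric subgraphs. We give a short, self-contained proof of their theorem, with all eight of its conditions and for graphs of any cardinality. The edges are colored horizontal and vertical in the order of their distance from a base point, and the two trees are read off from this coloring. The same lemmas yield the characterization of ramified rectilinear polygons, without the theory of CAT(0) spaces.
\end{abstract}

\maketitle

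\section{Introduction}

The intrinsic $l_1$-distance in a simple rectilinear polygon is a sum of two tree distances. The points of one tree are the maximal vertical segments of the polygon, and those of the other are the maximal horizontal segments. Bandelt, Chepoi, and Eppstein \cite{BCE} studied the finite rectangular complexes that have such a pair of coordinates, calling them \emph{ramified rectilinear polygons}. The graphs underlying these complexes are \emph{partial double trees}, that is, isometric subgraphs of Cartesian products of two trees. The main theorem of \cite{BCE} gives eight equivalent descriptions of partial double trees. In particular, a median graph belongs to this class as soon as the link of each vertex is bipartite. This is special to two factors: there are median graphs of maximum degree five that embed isometrically in no finite product of trees \cite{DP}; see also \cite{CH}.

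The proof in \cite{BCE} rests on Bandelt's description of cube-free median graphs by forbidden isometric subgraphs \cite{Ba}, and on the theorem of Bandelt and van de Vel \cite{BV} that relates embeddings in products of trees to colorings of the incompatibility graph. Its central step turns an odd cycle of the incompatibility graph into an odd cogwheel. To this end the graph is reduced to a finite one, contracted, identified as a simplex graph, and rebuilt by Mulder's convex expansions \cite{Mu}. The passage to complexes further uses results of van de Vel \cite{VdV} on median complexes, and of Gromov \cite{Gr}, Chepoi \cite{Ch}, and Roller \cite{Ro} on CAT(0) cube complexes.

Our proof needs none of these results. We arrange the vertices in levels by their distance from a base point. Each vertex then chooses the colors of the edges going up from it, and no conflict can occur, since a square that alternates at three corners also alternates at the fourth (Lemma~\ref{color}). The vertical lines of this coloring form a tree, as do the horizontal lines, and distances to the base point are visibly preserved. The trees do not depend on the base point, so all distances are preserved (Lemma~\ref{embed}). These two lemmas replace the central step and the theorem of \cite{BV}. A short argument about one fiber of the product (Lemma~\ref{stable}) supplies the medians, for graphs and for complexes alike.

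Several ingredients have earlier sources. Square complexes with horizontal and vertical edges are Wise's $\mathcal{VH}$-complexes \cite{Wi}. The trees are the quotients used in \cite{BCE}, where the squares below a vertex in a breadth-first search also appear, as part of a recognition algorithm. Lemma~\ref{splits} is classical \cite{Mu}. Lemma~\ref{cover} is a case of the results of \cite{Gr,Ch,Ro}; we prove it by building the universal cover level by level, a method of Osajda \cite{Os} and Bre\v{s}ar et al.\ \cite{Bu} that becomes very short in our setting. The last two steps of Section~\ref{sec:polygons} follow the plan of \cite{BCE}. Apart from elementary facts about trees, metric spaces, and fundamental groups, everything we use is proved below.

\section{The metric and combinatorial frameworks}

\subsection{Metric spaces}
Write $I(x,y)=\{z: d(x,z)+d(z,y)=d(x,y)\}$. A set is \emph{convex} if it contains $I(x,y)$ whenever it contains $x$ and $y$. A space is \emph{median} if $I(x,y)\cap I(y,z)\cap I(z,x)$ is always a single point $m(x,y,z)$, and a subset closed under $m$ is \emph{median-stable}. Products carry the sum metric, so their intervals and medians are formed coordinatewise.

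A \emph{dendron} is a complete geodesic space in which two points are joined by only one arc. It is \emph{finite} if it arises from a finite tree by making the edges into segments. A \emph{partial double dendron} is a complete geodesic isometric subspace of a product of two dendrons. Trees and dendrons are median, and they have the following property:
\begin{itemize}
\item[(T)] a convex set that meets each of $I(x,y)$, $I(y,z)$, $I(z,x)$ contains $m(x,y,z)$.
\end{itemize}
Indeed, a convex set avoiding $m=m(x,y,z)$ lies in one component of the complement of $m$. This component contains at most one of $x,y,z$, and misses the interval between the other two.

A subspace $U$ is \emph{gated} if for each point $y$ some $y'\in U$ lies in $I(y,u)$ for all $u\in U$. Gated subspaces are closed and convex. A space $Y\cup Z$ is the \emph{gated amalgam} of $Y$ and $Z$ along $U=Y\cap Z$ if $U$ is gated in both parts and $d(y,z)=d(y,y')+d(y',z)$ for $y\in Y$, $z\in Z$. When $Z=U\times[0,\lambda]$ and $U$ is identified with $U\times\{0\}$, it is a \emph{gated expansion} of $Y$.

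\subsection{Graphs}
Graphs are simple and may be infinite. A \emph{median subgraph} is an isometric, median-stable subgraph. The graph $\Link(G)$ has the edges of $G$ as its vertices, two of them being adjacent if they are consecutive on an induced 4-cycle. The edges at a vertex $x$ induce its subgraph $\Link(x)$.

A \emph{convex split} is a partition of the vertices into two nonempty convex sets. Two splits are \emph{incompatible} if each part of one meets each part of the other. This is the adjacency relation of the graph $\Inc(G)$ on the convex splits. For an edge $uv$ put $W(u,v)=\{x:d(x,u)<d(x,v)\}$ and $\sigma(uv)=\{W(u,v),W(v,u)\}$.

For $n\ge3$, the \emph{cogwheel} $BW_n$ consists of a cycle $y_1z_1\dots y_nz_n$ and a hub adjacent to $y_1,\dots,y_n$. In the notation of \cite{BCE}, $BW_3=Q_3-v$ and $BW_n=\kappa(C_n)$ for $n\geq 4$.

Given a base point $b$ of a connected bipartite graph, the \emph{level} of $v$ is $d(b,v)$. Every edge joins consecutive levels. It is a \emph{down-edge} at its upper end and an \emph{up-edge} at its lower end. A \emph{diamond} is a 4-cycle $xywz$ with levels $n+1,n,n-1,n$. We use the quadrangle condition in this form:
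\begin{itemize}
\item[(Q)] $G$ is connected and bipartite, and for every base point, any two down-edges at a vertex lie on a diamond.
\end{itemize}
Median graphs satisfy (Q). If an edge had both ends on one level, then these ends and $b$ would have no median; and two down-edges $xy,xz$ are completed to a diamond by $m(b,y,z)$.

\subsection{Rectangular complexes}
A \emph{rectangular complex} $\mathcal K$ is a connected cell complex whose cells are points, segments, and rectangles of the $l_1$-plane, any two cells being disjoint or meeting in a common face. Its 1-skeleton is $G(\mathcal K)$. Two edges at $x$ are adjacent in its link $\Link(x)$ if they lie on a rectangle. We write $\mathcal K=|G(\mathcal K)|$ if every 4-cycle bounds a rectangle. A finite $\mathcal K$ is a compact geodesic space under the intrinsic $l_1$-metric. It is a ramified rectilinear polygon if this space embeds isometrically in a product of two finite dendrons.

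Let $U$ be a dendron in $\mathcal K$ and $x\in U$, and subdivide $\mathcal K$ so that $U$ is a subcomplex with vertex $x$. A \emph{cogfan supported by $U$ at $x$} is a path in $\Link(x)$ between two edges of $U$. It is even or odd according to its length.

\section{Main results}

The first theorem is Theorem~1 of \cite{BCE}.

\begin{theorem}\label{graphs}
Let $G$ be a connected graph, finite or infinite. The following are equivalent:
\begin{itemize}
\item[(i)] $G$ is a partial double tree;
\item[(ii)] $G$ is a median subgraph of a product of two trees;
\item[(iii)] $G$ is median and $\Inc(G)$ is bipartite;
\item[(iv)] $G$ is median and $\Link(G)$ is bipartite;
\item[(v)] $G$ is median and every $\Link(x)$ is bipartite;
\item[(vi)] $G$ is median and has no isometric $BW_{2k+1}$ with $k\ge1$;
\item[(vii)] $G$ embeds isometrically in a hypercube and has no isometric $C_{2k+2}$ or $BW_{2k+1}$ with $k\ge2$;
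\item[(viii)] $G$ has no isometric $K_{2,3}$, no isometric $C_n$ with $n\ne4$, and no isometric $BW_{2k+1}$ with $k\ge2$.
\end{itemize}
\end{theorem}

Its geometric counterpart is Theorem~4 of \cite{BCE}. In condition (vii), points and segments count as degenerate rectangles.

\begin{theorem}\label{polygons}
Let $\mathcal K$ be a finite rectangular complex with its intrinsic $l_1$-metric. The following are equivalent:
\begin{itemize}
\item[(i)] $\mathcal K$ is a ramified rectilinear polygon;
\item[(ii)] $\mathcal K$ is median, and around every vertex some closed ball of positive radius is a partial double dendron;
\item[(iii)] $\mathcal K$ is simply connected, and around every vertex some closed ball of positive radius is a partial double dendron;
\item[(iv)] $\mathcal K$ is simply connected and all its links are bipartite;
\item[(v)] $G(\mathcal K)$ is a partial double tree and $\mathcal K=|G(\mathcal K)|$;
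\item[(vi)] the space $\mathcal K$ arises from a point by finitely many gated expansions along dendrons that support only even cogfans;
\item[(vii)] the space $\mathcal K$ arises from finitely many rectangles by gated amalgamations along dendrons, where at each point of such a dendron all the cogfans it supports in the two parts have one and the same parity.
\end{itemize}
\end{theorem}

\section{Proof of Theorem \ref{graphs}}

The first two lemmas lead from bipartite links to the embedding.

\begin{lemma}\label{color}
If $G$ satisfies {\rm(Q)} and every $\Link(x)$ is bipartite, then $\Link(G)$ is bipartite.
\end{lemma}

\begin{proof}
Fix a base point. Suppose that the edges within levels $0,\dots,n$ have received two colors, so that edges adjacent in $\Link(G)$ differ. Let $y$ have level $n$. By (Q), the down-edges at $y$ form a clique of the bipartite graph $\Link(y)$. Their colors therefore extend to a proper 2-coloring of $\Link(y)$. Use this extension to color the up-edges at $y$, and do so for every such $y$.

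It remains to compare two down-edges $xy,xz$ at a vertex $x$ of level $n+1$. They lie on a diamond $xywz$. The color changes at $y$, at $w$, and at $z$, so $xy$ and $xz$ differ. Induction on $n$ colors all edges.
\end{proof}

\begin{lemma}\label{embed}
If $G$ satisfies {\rm(Q)} and $\Link(G)$ is bipartite, then $G$ is a partial double tree.
\end{lemma}

\begin{proof}
Call the two color classes of edges horizontal and vertical. A \emph{vertical line} is a component of the spanning subgraph formed by the vertical edges. Let $\pi_1(v)$ be the vertical line through $v$. Let $T_1$ be the graph on the vertical lines in which two lines are adjacent if a horizontal edge joins them. Define $\pi_2$ and $T_2$ with the colors exchanged.

Now choose any base point $b$. By (Q), a vertex has at most one down-edge of each color. Following vertical down-edges as far as possible leads to the same vertex from both ends of a vertical edge. Hence it leads to the same vertex from everywhere on a vertical line $L$. We call this lowest vertex the \emph{foot} of $L$.

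Suppose that $x\in L$ has a horizontal down-edge $xy$ and a vertical down-edge $xz$. In their diamond $xywz$, the edge $zw$ is a horizontal down-edge at $z$, and $\pi_1(w)=\pi_1(y)$. So every horizontal down-edge at a vertex of $L$ slides along diamonds to the one at the foot. All these edges therefore lead to a single line $p(L)$, whose foot is lower than that of $L$. The foot of $L$ has a horizontal down-edge unless it is $b$. Thus $p(L)$ is defined exactly when $L\ne\pi_1(b)$, and the edges of $T_1$ are the pairs $\{L,p(L)\}$. It follows that $T_1$ is a tree with root $\pi_1(b)$ and parent map $p$. The same argument applies to $T_2$.

Along a shortest path from $v$ to $b$, every step moves one of $\pi_1,\pi_2$ to its parent and fixes the other. Hence
\[
d(v,b)=d_{T_1}(\pi_1(v),\pi_1(b))+d_{T_2}(\pi_2(v),\pi_2(b)).
\]
Since $T_i$ and $\pi_i$ were defined without reference to $b$, the map $(\pi_1,\pi_2)$ is an isometric embedding.
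\end{proof}

In the opposite direction we need medians and convex splits.

\begin{lemma}\label{stable}
An isometric subgraph of a product of two trees is median-stable. So is a geodesic isometric subspace of a product of two dendrons.
\end{lemma}

\begin{proof}
Let $X$ be the subgraph or subspace, and let $(m_1,m_2)$ be the median in the product of $x,y,z\in X$. Geodesics of $X$ are geodesics of the product, so the fiber $F=\{t:(m_1,t)\in X\}$ is convex in the second factor. A geodesic of $X$ from $x$ to $y$ has a point with first coordinate $m_1$, and the second coordinate of this point lies in $I(x_2,y_2)$. Thus $F$ meets $I(x_2,y_2)$, and likewise $I(y_2,z_2)$ and $I(z_2,x_2)$. By (T), $m_2\in F$.
\end{proof}

\begin{lemma}\label{splits}
The convex splits of a median graph are the pairs $\sigma(uv)$.
\end{lemma}

\begin{proof}
As the graph is bipartite, $\sigma(uv)$ is a partition. If $W(u,v)$ is not convex, some shortest path $x,x',\dots,y',y$ has its ends in $W(u,v)$ and its interior in $W(v,u)$; possibly $x'=y'$. Then
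\[
d(x,v)=d(x,u)+1\ge d(x',u)=d(x',v)+1,
\]
so $x'\in I(x,v)$, and similarly $y'\in I(y,v)$. Therefore both $m(x',y',v)$ and $m(x,y,u)$ are medians of $x,y,v$. But the first lies in $I(x',v)\subseteq W(v,u)$ and the second in $I(x,u)\subseteq W(u,v)$, a contradiction.

Conversely, given a convex split $\{A,B\}$, take an edge $uv$ with $u\in A$ and $v\in B$. Convexity forces $A\subseteq W(u,v)$ and $B\subseteq W(v,u)$.
\end{proof}

We can now show that conditions (i)--(v) are equivalent. Lemma~\ref{stable} gives (i)$\Rightarrow$(ii). Under (ii), each $\sigma(uv)$ is the preimage of the split of one of the two trees at an edge. Two such splits of the same tree are compatible, and so are their preimages. By Lemma~\ref{splits} this gives (iii). For (iii)$\Rightarrow$(iv), observe that consecutive edges of a 4-cycle define incompatible splits, as the four corners show. Thus $\sigma$ is a homomorphism from $\Link(G)$ to $\Inc(G)$. The implication (iv)$\Rightarrow$(v) is trivial, and (v)$\Rightarrow$(i) is Lemmas~\ref{color} and~\ref{embed}.

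For the forbidden subgraphs we use two more lemmas.

\begin{lemma}\label{wheel}
Let $G$ be bipartite and $K_{2,3}$-free, and let $\Link(x)$ contain a cycle of length $n$. If $n=3$, or if $G$ satisfies {\rm(Q)}, then $G$ has an isometric $BW_n$.
\end{lemma}

\begin{proof}
Let the cycle be $xy_1,\dots,xy_n$, and let $z_i\ne x$ be a common neighbor of $y_i$ and $y_{i+1}$, with indices modulo $n$. These two are the only common neighbors of $x$ and $z_i$. Hence the $z_i$ are distinct and we have an induced $BW_n$. Since $G$ is bipartite, distances up to three in this subgraph are the same in $G$.

The remaining pairs are pairs $z_i,z_j$ at distance four in the cogwheel, and they occur only for $n>3$. Suppose that such a pair has a common neighbor in $G$. By (Q) with base point $x$, it has one on level 1. This vertex lies in $\{y_i,y_{i+1}\}\cap\{y_j,y_{j+1}\}$, which is empty.
\end{proof}

\begin{lemma}\label{cover}
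Let $\mathcal K$ be a simply connected rectangular complex with triangle-free links. Then $G=G(\mathcal K)$ satisfies {\rm(Q)}, and $\mathcal K=|G|$.
\end{lemma}

\begin{proof}
Fix a vertex $b$. We build, level by level, a graph $X$ and a homomorphism $f:X\to G$ that is bijective on the edges at each vertex. Level 0 is one vertex over $b$, edges join consecutive levels, and we maintain the following property:
\begin{itemize}
\item[$(*)$] a vertex of positive level has one or two down-edges; if two, they lie on a diamond that $f$ maps onto the boundary of a rectangle.
\end{itemize}
Suppose that levels $0,\dots,n$ are built. Give each vertex $y$ of level $n$ one pendant up-edge for every edge at $f(y)$ that is not the image of a down-edge at $y$.

Consider two up-edges $wy,wz$ at a vertex $w$ of level $n-1$ whose images lie on a rectangle $R$. The other two sides of $R$ lift to edges at $y$ and at $z$, and both lifts are up-edges. For if the lift at $y$ were a down-edge, then the diamond given by $(*)$ at $y$ would lie over $R$, and $wz$ would be a down-edge at $w$. Identify the upper ends of the two lifts, closing a diamond over $R$. Do this for all such pairs $wy,wz$.

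An up-edge $e$ at $y$ takes part in at most one identification. Indeed, $e$ and $wy$ determine $R$, and hence $wz$. And if $e$ were used with both down-edges at $y$, these three edges would map to a triangle of $\Link(f(y))$, by $(*)$. So $(*)$ holds on level $n+1$.

The resulting map $f$ is a covering of connected graphs. In each component of the preimage of the boundary of a rectangle, take a vertex of least level. Its two edges in that component are up-edges, so they were closed to a diamond. Thus boundaries of rectangles lift to closed walks. As $\mathcal K$ is simply connected, all closed walks do, and $f$ is an isomorphism. The levels are then the distances from $b$, and $(*)$ gives (Q). Finally, a 4-cycle $xywz$ bounds a rectangle by $(*)$ at $x$ with base point $w$.
\end{proof}

Suppose that (i) holds. Every isometric subgraph of $G$ is again a partial double tree, and so satisfies (v). This excludes the odd cogwheels, and also the cycles other than $C_4$, which violate (Q). A rooted tree embeds isometrically in a hypercube by sending each vertex to the edge set of its path to the root, so a product of two trees embeds as well. Hence (i) implies (vi) and (vii).

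A median graph satisfies (Q) and contains no $K_{2,3}$, so Lemma~\ref{wheel} gives (vi)$\Rightarrow$(v). Hypercubes are bipartite and $K_{2,3}$-free, so (vii)$\Rightarrow$(viii).

Finally, assume (viii). A closed walk of length at least three that is not an isometric cycle is cut by a shortest path into two shorter closed walks. By induction on length, $G$ is bipartite, and filling every 4-cycle with a unit square gives a simply connected complex. In a bipartite graph every $K_{2,3}$ is isometric, so $G$ has none. Two squares therefore meet in at most a vertex or an edge, and the complex is rectangular. Its links are triangle-free by Lemma~\ref{wheel}, because $BW_3$ contains an isometric $C_6$. Now Lemma~\ref{cover} gives (Q), Lemma~\ref{wheel} shows that the links are bipartite, and Lemmas~\ref{color} and~\ref{embed} give (i). This proves Theorem~\ref{graphs}.

\section{Proof of Theorem \ref{polygons}}\label{sec:polygons}

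Put $G=G(\mathcal K)$. Lemmas~\ref{cover}, \ref{color}, and~\ref{embed} give (iv)$\Rightarrow$(v). The converse follows from Theorem~\ref{graphs} and the last paragraph of its proof.

For (iv)$\Rightarrow$(i), take the trees of Lemma~\ref{embed}. The edges of $G$ over one edge of $T_i$ are connected by sliding across rectangles, so they have a common length. With these lengths the trees become finite dendrons $D_1,D_2$, and $\mathcal K$ becomes a subcomplex of $D_1\times D_2$. A shortest path of $G$ backtracks in neither tree, so it is a geodesic of $D_1\times D_2$. Thus distances between vertices are preserved.

Inserting a vertex into an edge of $T_i$ cuts all cells over that edge in two. Such a \emph{refinement} preserves the metric and condition (iv). It creates exactly one new line, again by sliding, so the trees of the refined complex are the refined trees. Any two points become vertices after finitely many refinements. Hence the embedding is isometric.

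If (i) holds, then $\mathcal K$ is median by Lemma~\ref{stable}. For $p,q$ in a closed ball with center $x$, a geodesic from $p$ to $q$ through $m(x,p,q)$ stays in $I(x,p)\cup I(x,q)$, hence in the ball. So the ball is a partial double dendron, and (ii) holds.

For (ii)$\Rightarrow$(iii) we use a classical argument on majority operations (cf.\ \cite{Ta}). The map $m:\mathcal K^3\to\mathcal K$ has a closed graph, so it is continuous by compactness. A loop $\alpha=m(\alpha,\alpha,\alpha)$ based at $o$ is then homotopic to the concatenation of $m(\alpha,o,o)$, $m(o,\alpha,o)$, and $m(o,o,\alpha)$. These three loops are constant.

Assume (iii), fix a vertex $x$, and embed its ball in a product of two dendrons. For small $\delta>0$, mark on each edge at $x$ the point at distance $\delta$ from $x$. If $y,z$ are the marked points on two sides of a rectangle, they span a square $xywz$ in it with sides $\delta$ and diagonals $2\delta$. These are also the distances in $\mathcal K$: short paths stay in the cells containing $x$, and the union of these cells maps, isometrically on each cell, to the $l_1$-space with one coordinate for each edge at $x$. In each factor we get
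\[
x_i\in I(y_i,z_i)\subseteq I(x_i,w_i).
\]
Since $x_i$ is an end of the last interval, $x_i\in\{y_i,z_i\}$. So $y$ and $z$ differ from $x$ in one coordinate each, and not in the same one. Coloring each edge at $x$ by a coordinate in which its marked point differs from $x$ proves (iv). Conditions (i)--(v) are therefore equivalent.

We prove (iv)$\Rightarrow$(vi) by induction on the number of vertices, with $\mathcal K\subseteq D_1\times D_2$ as above. If $\mathcal K$ is not a point, choose an inclusion-minimal part $H$ of a convex split of $G$. It is the preimage of one side of an edge of a tree, say $T_1$. By minimality this side is a single leaf $t$, so $H$ is a vertical line. Let $s$ be the neighbor of $t$. The lines $s$ and $t$ project to subtrees of $T_2$; let $U$ be their intersection. Then $H=\{t\}\times U$. Otherwise an edge of $H$ leaving $\{t\}\times U$ would be a bridge of $G$, and would cut off a smaller part than $H$.

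Regarding $U$ as a dendron, we thus have $\mathcal K=\mathcal K'\cup([s,t]\times U)$, where $\mathcal K'$ is spanned by $G-H$. As the preimage of a subdendron of $D_1$, the complex $\mathcal K'$ is convex in $\mathcal K$, and it satisfies (i). The product metric shows that $\mathcal K$ is the gated expansion of $\mathcal K'$ along $\{s\}\times U$. All edges of this dendron are vertical, so it supports only even cogfans. This gives (vi).

For (vii)$\Rightarrow$(i) it suffices, by induction, to treat an amalgam $X$ of two ramified rectilinear polygons $Y,Z$ along a dendron $U$ satisfying the parity condition. Since $U$ is closed and convex, it meets a cell of $Y$ in a subrectangle or not at all. This subrectangle is degenerate because $U$ is a dendron. So $U$ is a finite subcomplex of a refinement of $Y$, and likewise of $Z$. Any two edges of $U$ lie on a common geodesic, and hence lie over different edges of the trees. Refining at a point of $U$ therefore adds no other vertex to $U$, and we may arrange that $Y$ and $Z$ subdivide $U$ in the same way. Then $X$ is a rectangular complex with its intrinsic metric, and it is simply connected by van Kampen's theorem. A cycle in a link of $X$ either lies in one part or consists of an even number of cogfans, alternately in $Y$ and $Z$, all of the same parity. In both cases it is even. So $X$ satisfies (iv), and hence (i).

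It remains to prove (vi)$\Rightarrow$(vii), which we do by induction on the number of expansions. The space being expanded satisfies (vii), hence (i), so the dendron $U$ is finite, as just shown. The expansion is an amalgamation with $U\times[0,\lambda]$. This product is assembled from the rectangles $e\times[0,\lambda]$, for the edges $e$ of $U$, by amalgamations along segments $\{u\}\times[0,\lambda]$. These segments and $U\times\{0\}$ each run in one coordinate direction of the product, so they support only even cogfans in it. This proves Theorem~\ref{polygons}.

\end{document}
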